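\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\rD}{\mathrm D}
\newcommand{\rH}{\mathrm H}
\newcommand{\rN}{\mathrm N}
\newcommand{\rE}{\mathrm E}
\newcommand{\rF}{\mathrm F}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{A transport proof of the concavity\\ of R\'enyi entropy power}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Savar\'e and Toscani that
the $p$-th R\'enyi entropy power is concave in time along the nonlinear
heat equation of order $p$ in $\R^n$. The increment of entropy is the
logarithm of a mean of the Jacobian of the particle flow, and three
classical inequalities applied to this mean give the result. The
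derivative of the Fisher information is never computed, and Bochner's
identity is not used. The proof covers weak solutions, without moment
assumptions, for $p\ge 1-1/n$. For the remaining exponents of the
original statement we show that either concavity fails or the entropy
power is always infinite.
\end{abstract}

\section{Introduction}

\IEEEPARstart{G}{iven} a probability density $f$ in $\R^n$ and an
exponent $p>0$, its R\'enyi entropy is
\begin{equation}\label{ren}
 \rH_p(f):=\frac1{1-p}\log\int f^p\,\dd x,\qquad p\ne1,
\end{equation}
while $\rH_1(f):=-\int f\log f\,\dd x$ is Shannon's entropy. For
$p>1-2/n$, Savar\'e and Toscani \cite{ST} introduced the entropy power
\begin{equation}\label{pow}
 \rN_p(f):=\exp\big(\nu\,\rH_p(f)\big),\qquad \nu:=\frac2n+p-1,
\end{equation}
and studied it along the nonlinear heat equation
\begin{equation}\label{nl}
 \partial_t u=\Delta u^p .
\end{equation}

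For $p=1$ the concavity of $t\mapsto\rN_p(u(\cdot,t))$ was discovered by
Costa \cite{Cos}, and shorter proofs are due to Dembo \cite{Dem} and
Villani \cite{Vil}. Its extension to $p\ne1$ is the main theorem of
\cite{ST}. The proof given there rests on an exact formula for the time
derivative of a generalized Fisher information, obtained from the
equation for the pressure, Bochner's identity and repeated integrations
by parts. Dolbeault and Toscani \cite{DT} shortened this computation, and
theirs is the simplest proof we know. Formulas of the same kind underlie
the extensions to manifolds \cite{LL} and to doubly nonlinear equations
\cite{WW}.

The purpose of this paper is to show that the formula can be dispensed
with. By a solution of \eqref{nl} we mean, as usual, a nonnegative
distributional solution which is continuous in $t>0$ with values in
$L^1(\R^n)$ and bounded for $t\ge\tau$, for every $\tau>0$. When
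$p>1-2/n$ every integrable initial density generates such a solution
\cite{Vaz,HP}.

\begin{thm}\label{main}
Let $p>0$, $p\ge 1-1/n$, and let $u(\cdot,t)$, $t>0$, be probability
densities in $\R^n$ which solve \eqref{nl}. Then
$t\mapsto\rN_p(u(\cdot,t))$ is concave on $(0,\infty)$.
\end{thm}

The value $+\infty$ is allowed. By concavity, the entropy power is then
finite either at all positive times or at none.

In \cite{ST} the theorem is stated for $p>1-2/n$. Its proof, however,
multiplies a Cauchy--Schwarz inequality by $\nu+p-1=2(p-1+1/n)$, and so
requires $p\ge1-1/n$. This limitation of the method is pointed out in
\cite{DT}. It is in fact a limitation of the result, and
Theorem~\ref{main} contains all that is true in the original statement.

\begin{thm}\label{sharp}
Let $p>0$ and $p>1-2/n$.
\begin{enumerate}
\item[(i)] If $p\le n/(n+2)$, then $\rN_p(u(\cdot,t))=+\infty$ for every
solution of unit mass and every $t>0$.
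\item[(ii)] If $n/(n+2)<p<1-1/n$, there is a smooth positive solution of
unit mass whose entropy power is finite and is not concave.
\end{enumerate}
\end{thm}

Our proof of Theorem~\ref{main} follows the particles that carry the
density. It uses a change of variables, one integration by parts, and
three inequalities: Jensen's, the arithmetic--geometric mean inequality,
and $2a\cdot b\le|a|^2+|b|^2$. This pattern comes from McCann's
displacement convexity \cite{McC} and from the proof of the sharp Sobolev
inequalities by Cordero-Erausquin, Nazaret and Villani \cite{CNV}, where
it is applied to the optimal transport map. Here it is applied to the
flow of the equation itself. The Jacobian matrix of the flow is not
symmetric, but for short times it is close enough to being so, and no
theory of optimal transport is needed.

Other ideas in the background are also known. The link between
\eqref{nl} and displacement convexity is due to Otto \cite{Ott}. For
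$p=1$, Tamanini \cite{Tam} explains Costa's theorem heuristically through
the dimensional convexity of entropy of \cite{EKS}. The Lagrangian form
of \eqref{nl} is studied in \cite{ESG}, and Kim and Milman \cite{KM} used
the flow of a diffusion as a substitute for the optimal map.

Section~\ref{sec:self} explains the threshold $1-1/n$ by means of
self-similar solutions, and proves Theorem~\ref{sharp}. The proof of
concavity, which is independent of it, is in Sections~\ref{sec:flow} and
\ref{sec:proof}. As in \cite{ST,DT}, it is carried out for regular
solutions. The routine passage to weak solutions, for which \cite{ST}
refers to the literature, is written out in the appendices.

\section{Self-similar solutions and the range of $p$}\label{sec:self}

Part (i) of Theorem~\ref{sharp} follows from the lower bound (P4) of
Appendix~\ref{app:facts}, since $|x|^{-2p/(1-p)}$ is not integrable at
infinity when $p\le n/(n+2)$.

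Let then $n/(n+2)<p<1$, set $\mu:=n\nu$, and consider the Barenblatt
solution
\[
 b(x,t):=t^{-n/\mu}\Big(C+\frac{1-p}{2\mu p}\,
 \frac{|x|^2}{t^{2/\mu}}\Big)^{-1/(1-p)},
\]
with $C$ chosen so that its mass is $1/2$. By scaling,
\[
 \int b^p\,\dd x=c_0\,t^\alpha,\qquad \alpha:=\frac{1-p}\nu,
 \quad 0<c_0<\infty,
\]
and \eqref{pow} reads $\rN_p(f)=(\int f^p\,\dd x)^{1/\alpha}$. Two distant
Barenblatt solutions of different ages should therefore have an entropy
power close to the $\ell^\alpha$ norm of an affine function of time. Such
a function is convex for $\alpha>1$, that is, for $p<1-1/n$.

To make this precise, let $p<1-1/n$ and, for $a\in\R^n$, let $u_a$ be the
solution whose initial value is the probability density
$b(x,1)+b(x-a,2)$. Fix $t>0$. By the stability property (P2), as
$|a|\to\infty$,
\[
 u_a(\cdot,t)\to b(\cdot,t+1),\qquad u_a(\cdot+a,t)\to b(\cdot,t+2),
\]
boundedly and in $L^1_{\rm loc}$. By Lemma~\ref{barrier} of
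Appendix~\ref{app:facts},
\[
 u_a^p(x,t)\le K\e^{ct}\big(w(x)+w(x-a)\big),
\]
where $w$ is integrable and $K,c,w$ do not depend on $a$. Thus
$\int u_a^p\,\dd x$ is finite, and the part of this integral outside the
balls of radius $R$ centred at $0$ and $a$ tends to zero as $R\to\infty$,
uniformly in $a$. It follows that
\[
 \lim_{|a|\to\infty}\rN_p(u_a(\cdot,t))
 =c_0^{1/\alpha}\big((t+1)^\alpha+(t+2)^\alpha\big)^{1/\alpha}.
\]
Since $\alpha>1$, the right-hand side is strictly convex by Minkowski's
inequality. Hence, for large $|a|$,
\[
 2\,\rN_p(u_a(\cdot,2))<\rN_p(u_a(\cdot,1))+\rN_p(u_a(\cdot,3)).
\]
The solution $u_a$ is smooth and positive by (P4), and (ii) is proved.

\section{Particle trajectories and R\'enyi entropies}\label{sec:flow}

In this section and in the next, $u$ is a smooth, strictly positive
solution of \eqref{nl} which is periodic in space. All integrals,
including those in $\rH_p$, are taken over a period cube. Unit mass is
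assumed only if $p=1$. We move the origin of time to an arbitrary instant
at which concavity is to be checked, and put $f:=u(\cdot,0)$.

Equation \eqref{nl} is the continuity equation
\[
 \partial_tu+\dv(uv)=0,\qquad v:=-\frac{\nabla u^p}{u},
\]
and the velocity $v$ is the gradient of a function of $u$. We write
$v_t=v(\cdot,t)$. The trajectories and their Jacobian are defined by
\[
 \partial_tX_t=v_t(X_t),\qquad X_0(x)=x,\qquad J_t:=\det\rD X_t .
\]
Each $X_t$ is a diffeomorphism of the torus, and conservation of mass
means that
\begin{equation}\label{mass}
 u(X_t,t)\,J_t=f .
\end{equation}
Set
\begin{gather*}
 \rE(t):=\int u^p\,\dd x,\qquad \rF(t):=\int u\,|v|^2\,\dd x,\\
 h(t):=\rH_p(u(\cdot,t))-\rH_p(f),\qquad
 \langle g\rangle:=\frac{\int g\,f^p\,\dd x}{\rE(0)} .
\end{gather*}
Changing variables with \eqref{mass} gives
$\rE(t)=\int f^pJ_t^{1-p}\,\dd x$. Therefore \emph{$\e^{h}$ is the mean
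of order $1-p$ of the Jacobian}:
\begin{equation}\label{mean}
 \e^{h(t)}=\big\langle J_t^{1-p}\big\rangle^{1/(1-p)} .
\end{equation}
For $p=1$ the same change of variables gives the geometric mean
$\exp\langle\log J_t\rangle$.

The only integration by parts we need is the following. Since
$\nabla f^p=-fv_0$, every smooth periodic vector field $\xi$ satisfies
\begin{equation}\label{ibp}
 \langle\dv\xi\rangle=\frac1{\rE(0)}\int f\,v_0\cdot\xi\,\dd x .
\end{equation}
As $J_t=1+t\dv v_0+O(t^2)$, formulas \eqref{mean} and \eqref{ibp} yield
$h'(0)=\langle\dv v_0\rangle=\rF(0)/\rE(0)$. The origin of time being
arbitrary, we recover de Bruijn's identity $h'=\rF/\rE$, which we write as
\begin{equation}\label{bruijn}
 \frac{\rF(t)}{\rE(0)}=\e^{(1-p)h(t)}\,h'(t).
\end{equation}

\section{Proof of the concavity of R\'enyi entropy power}\label{sec:proof}

Let $t>0$ be small. Means increase with their order (Jensen's
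inequality), and $1-p\le1/n$ by hypothesis. So \eqref{mean} gives
\begin{equation}\label{one}
 \e^{h(t)/n}\le\big\langle J_t^{1/n}\big\rangle .
\end{equation}

Next, split $\rD X_t=I+t\,\rD v_0+O(t^2)$ into its symmetric part $S$,
which is close to $I$, and its antisymmetric part $A$. Since $v_0$ is a
gradient, $A=O(t^2)$. By transposition, $\det(S+A)$ is even in $A$, so
that $J_t=\det S+O(t^4)$ uniformly in $x$. The arithmetic--geometric mean
inequality $n(\det S)^{1/n}\le\tr S$ now gives
\begin{equation}\label{two}
 n\,J_t^{1/n}\le\dv X_t+O(t^4).
\end{equation}

Finally, apply \eqref{ibp} to the displacement
$\xi=X_t-x=\int_0^tv_s(X_s)\,\dd s$. By \eqref{mass} we have
$\int f\,|v_s(X_s)|^2\,\dd x=\rF(s)$, and therefore
\begin{align}
 \langle\dv X_t\rangle-n
 &=\frac1{\rE(0)}\int_0^t\!\!\int f\,v_0\cdot v_s(X_s)\,\dd x\,\dd s
 \notag\\
 &\le\int_0^t\frac{\rF(0)+\rF(s)}{2\,\rE(0)}\,\dd s .\label{three}
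\end{align}

Chaining \eqref{one}, \eqref{two}, \eqref{three} and using
\eqref{bruijn}, we obtain an inequality for $h$ alone:
\[
 2n\big(\e^{h(t)/n}-1\big)\le
 t\,h'(0)+\int_0^t\e^{(1-p)h}\,h'\,\dd s+O(t^4).
\]
At $t=0$ both sides vanish and have derivative $2h'(0)$. Comparing the
terms of second order, we find at $t=0$
\[
 2h''+\frac2n\,(h')^2\le h''+(1-p)\,(h')^2 .
\]
This is $h''+\nu\,(h')^2\le0$, that is,
\[
 \frac{\dd^2}{\dd t^2}\rN_p(u(\cdot,t))
 =\nu\,\rN_p\,\big(h''+\nu\,(h')^2\big)\le0 .
\]
Concavity is thus proved for smooth positive periodic solutions. It is
preserved by pointwise limits, and Theorem~\ref{main} follows by letting
the period tend to infinity (Appendix~\ref{app:approx}).
\hfill$\blacksquare$

\appendices

\section{The Cauchy problem}\label{app:facts}

Let $p>0$, $p>1-2/n$. We use the following standard facts; see
\cite{Vaz,BC,BCP} and, for $p<1$, \cite{HP}. None of them concerns
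entropy.

\begin{enumerate}
\item[(P1)] For every bounded $f\ge0$, equation \eqref{nl} has a unique
bounded nonnegative weak solution $T_tf$, continuous in $t\ge0$ with
values in $L^1_{\rm loc}$, with initial value $f$. The map $T_t$
preserves order and mass. Moreover $T_tf\le V(\cdot,t)$ for every smooth
positive supersolution $V$, bounded on bounded time intervals, such that
$f\le V(\cdot,0)$.
\item[(P2)] If the $f_k$ are uniformly bounded and $f_k\to f$ in
$L^1_{\rm loc}$, then $T_tf_k\to T_tf$ in $L^1_{\rm loc}$ for every $t>0$.
\item[(P3)] If $f$ is smooth, strictly positive and periodic, so is
$T_tf$, and it is smooth in $t$ as well.
\item[(P4)] If $p<1$ and $f\ne0$, then $T_tf$ is smooth and positive for
$t>0$, and $\liminf_{|x|\to\infty}|x|^{2/(1-p)}\,T_tf(x)>0$.
\end{enumerate}

For $p<1$, the tails of $u^p$ are controlled by a barrier.

\begin{lem}\label{barrier}
Let $n/(n+2)<p<1$, so that $\beta:=p/(1-p)>n/2$ and
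$w(x):=(1+|x|^2)^{-\beta}$ is integrable. Let
$W(x):=\sum_{a\in\Lambda}w(x-a)$, where $\Lambda$ is a finite set or a
lattice. If $f^p\le KW$ with $K\ge1$, then
\[
 (T_tf)^p\le K\e^{ct}\,W,\qquad c:=4\beta(\beta+1).
\]
\end{lem}

\begin{IEEEproof}
Differentiation gives $\Delta w\le c\,(1+|x|^2)^{-\beta-1}=c\,w^{1/p}$.
Summing, and using $1/p>1$, we get $\Delta W\le c\,W^{1/p}$. Hence
$V:=(K\e^{ct}W)^{1/p}$ satisfies $\Delta V^p\le cV\le\partial_tV$, and
(P1) applies.
\end{IEEEproof}

\section{From periodic to general solutions}\label{app:approx}

Let $u$ be as in Theorem~\ref{main}. It is enough to prove concavity on
$(\tau,\infty)$ for each $\tau>0$. After a shift of time we may therefore
assume that $u(\cdot,t)=T_tf$, with $f$ bounded and integrable. We may
also assume $p>n/(n+2)$, since otherwise $\rN_p\equiv+\infty$ by
Theorem~\ref{sharp}(i). We show that $\rH_p(u(\cdot,t))$ is a pointwise
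limit of entropies for which concavity of the entropy power is known.

\emph{The case $p=1$.} The sums
$u_k(x,t):=\sum_{a\in2^k\Z^n}u(x+a,t)$ are smooth positive periodic
solutions for $t>0$, with unit mass on a period cube. They are bounded at
each $t>0$ and decrease to $u$ as $k\to\infty$. The entropy of $u_k$ on a
period cube equals $-\int_{\R^n}u\log u_k\,\dd x$, which tends to
$\rH_1(u(\cdot,t))$ by monotone convergence.

\emph{The case $p\ne1$.} Here we allow any positive mass. By (P1) and
(P2), the solutions with initial values $f\,\mathbf 1_{\{|x|<k\}}$
increase to $u$, so the integrals of their $p$-th powers converge to
$\int u^p\,\dd x$. We may thus suppose that $f$ has compact support.

Let $Q_k:=[-k,k)^n$ and let $\rho_k$ be a standard mollifier of radius
$1/k$. For large $k$, let $f_k$ be the periodic function equal to
$f*\rho_k+\e^{-k}$ on $Q_k$. By (P3), Section~\ref{sec:proof} applies to
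$u_k:=T_tf_k$. By (P1) and (P2), these solutions are uniformly bounded
and converge to $u$ in $L^1_{\rm loc}$ at every time. It remains to check
that
\begin{equation}\label{conv}
 \int_{Q_k}u_k^p\,\dd x\to\int_{\R^n}u^p\,\dd x
 \qquad\text{for every }t>0.
\end{equation}

If $p>1$, conservation of mass gives
$\int_{Q_k}u_k\,\dd x\to\int_{\R^n}u\,\dd x$. Together with local
convergence, this implies $u_k\mathbf 1_{Q_k}\to u$ in $L^1(\R^n)$, and
\eqref{conv} follows from the uniform bound.

If $p<1$, we have $f_k^p\le Kw$ on $Q_k$, with $K\ge1$ independent of
$k$. By periodicity, Lemma~\ref{barrier} applies with $\Lambda=2k\Z^n$.
For $x\in Q_k$ and $0\ne j\in\Z^n$ we have $|x-2kj|\ge k|j|_\infty$, so
\[
 W(x)\le w(x)+k^{-2\beta}\sum_{j\ne0}|j|_\infty^{-2\beta}\le C\,w(x),
\]
where $C$ does not depend on $k$. Thus
$u_k^p\mathbf 1_{Q_k}\le CK\e^{ct}w$, and \eqref{conv} follows by
dominated convergence.

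\end{document}
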